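\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\hY}{\widehat{\mathcal{Y}}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\frakQ}{\mathfrak{Q}}
\newcommand{\frakH}{\mathfrak{H}}
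\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bi}{\mathbf{i}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Haar}{Haar}

\title{Gerbe duality for compact structure groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact group and $\Y$ a flat $G$-gerbe, with arbitrary band, over a compact symplectic orbifold $\B$. The irreducible representations of $G$ form a covering $\hY$ of $\B$, which carries a flat $U(1)$-gerbe $c$. We extend Chen-Ruan cohomology and Gromov-Witten invariants to $\Y$ by integrating over spaces of flat lifts, and we prove that they are equivalent, in all genera, to their $c$-twisted counterparts on $\hY$. For a semisimple Lie group and genus at least two, we also prove the duality for the invariants defined by symplectic volumes of moduli spaces with prescribed holonomy. It then takes the form of a convergent infinite series. For finite $G$ we show that our invariants are those of Chen and Ruan, so the conjecture of Tang and Tseng follows for all compact symplectic orbifolds.
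\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A $G$-gerbe $\Y\to\B$ is a family of copies of $BG$ parametrized by an orbifold $\B$. For finite $G$, Hellerman, Henriques, Pantev, Sharpe and Ando \cite{hhpsa} predicted that string theory on $\Y$ is equivalent to string theory on a covering $\hY$ of $\B$, in the presence of a flat $U(1)$-gerbe $c$. Tang and Tseng \cite{tt} established several forms of this duality. In particular, for compact symplectic $\B$ they proved that the Chen-Ruan cohomology ring of $\Y$ is isomorphic to the $c$-twisted orbifold cohomology ring of $\hY$ \cite[Theorem 1.7]{tt}. They conjectured that the duality extends to Gromov-Witten theory \cite[Conjecture 1.8]{tt}, and they asked what becomes of it when $G$ is not finite \cite[Sec.~1.8]{tt}.

In this paper we answer that question for compact groups, both for the cohomology ring and for Gromov-Witten theory in all genera. The conjecture is recovered as a special case.

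Throughout, $\B$ is a compact connected orbifold, not necessarily effective, and $G$ is a compact Hausdorff group with a Haar measure of total mass $v$. For finite $G$ we use counting measure.

\subsection{The dual of a compact gerbe}
We call a $G$-gerbe \emph{flat} if it is given by locally constant gluing data in $\Aut(G)$ and $G$. The band of $\Y$ acts on the set $\hG$ of classes of irreducible unitary representations. This gives a covering
\[
p:\hY=\coprod_\bi\hY_\bi\longrightarrow\B
\]
with fiber $\hG$. The representations in one component $\hY_\bi$ have a common dimension $d_\bi$. Schur's lemma produces a flat $U(1)$-gerbe $c$ on $\hY$, and hence a flat line bundle $\sL_c$ on the inertia orbifold $I\hY$.

Flatness is the natural hypothesis, because twisted Gromov-Witten invariants are defined only for flat $U(1)$-gerbes \cite{pry}. If $G$ is a Lie group and the $\hY_\bi$ are compact, we show that a smooth $G$-gerbe has a flat structure exactly when $c$ has one. If $G$ is a Lie group with finite center, it always has one. See Proposition \ref{prop:flat}.

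\subsection{Chen-Ruan orbifold cohomology}
Above a point $\gamma$ of $I\B$ lies a coset $H_\gamma$ of $G$ in an isotropy group of $\Y$. Let $\F_\gamma$ be the space of functions on $H_\gamma$ which are invariant under conjugation by $G$ and are finite sums of matrix coefficients of $G$. These spaces form a local system $\F$ on $I\B$. We set
\[
H^\bullet_{\rm CR}(\Y):=H^{\bullet-2\,\mathrm{age}}(I\B,\F).
\]
Convolution and the obstruction bundle make this an algebra, which has no unit if $G$ is infinite. For finite $G$ it is the algebra of Chen and Ruan \cite{cr}.

\begin{theorem}[=Theorem \ref{thm:ring}]\label{intro:ring}
Let $\Y$ be a flat $G$-gerbe over an almost complex orbifold $\B$. The Fourier transform on the cosets $H_\gamma$ induces an isomorphism of graded algebras
\[
I=(I_\bi):H^\bullet_{\rm CR}(\Y)\longrightarrow\bigoplus_\bi H^\bullet_{orb}(\hY_\bi,c).
\]
On a noncompact component, cohomology is taken with compact supports.
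\end{theorem}

For finite $G$ this is the map of \cite[Eq.~(4.13)]{tt}. Thus neither the finiteness of $G$ nor the symplectic form is needed in \cite[Theorem 1.7]{tt}.

\subsection{Gromov-Witten theory}
Now let $\B$ be symplectic. When $G$ is infinite, a curve in $\B$ has in general a continuous family of flat lifts to $\Y$, so lifts must be integrated rather than counted. We use Haar measure on the space of lifts, and then integrate over the virtual cycle of $\Mbar_{g,n}(\B,\beta)$. This defines numbers
\[
\langle\alpha_1,\dots,\alpha_n;\kappa\rangle^\Y_{g,\beta},\qquad \alpha_i\in H^\bullet_{\rm CR}(\Y),\quad \kappa\in H^\bullet(\Mbar_{g,n}(\B,\beta),\com).
\]
See Definition \ref{def:GW}. Descendant and ancestor invariants correspond to particular choices of $\kappa$. On $\hY_\bi$ we use the $c$-twisted invariants of Pan, Ruan and Yin \cite{pry}, summed over the curve classes which map to $\beta$. Noncompact components are discussed after Theorem \ref{thm:etale}.

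\begin{theorem}[=Theorem \ref{thm:GW}]\label{intro:GW}
For every compact group $G$, every flat $G$-gerbe $\Y$ over $\B$, and all $g\geq0$ and $n\geq1$,
\begin{equation}\label{eq:main}
\langle\alpha_1,\dots,\alpha_n;\kappa\rangle^\Y_{g,\beta}
=\sum_\bi\Big(\frac{d_\bi}{v}\Big)^{2-2g}
\langle I_\bi\alpha_1,\dots,I_\bi\alpha_n;\kappa\rangle^{\hY_\bi,c}_{g,\beta}.
\end{equation}
\end{theorem}

The insertions here are spread over all conjugacy classes, and the sum is finite. It is closer to the usual notion of a twisted sector to prescribe one conjugacy class at each marked point. Suppose that $G$ is a Lie group, possibly disconnected, with semisimple Lie algebra. Give it the metric defined by minus the Killing form, and let $v$ be its Riemannian volume. The flat lifts with prescribed holonomy and finite automorphism group form a symplectic orbifold, and we use its volume in place of the number of lifts. The insertions now lie in $H^\bullet(I\B,\sC)$, where $\sC_\gamma$ is the vector space with basis the $G$-conjugacy classes in $H_\gamma$. Such an insertion in general has infinitely many nonzero Fourier components $I_\bi\alpha$.

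\begin{theorem}[=Theorem \ref{thm:GWvol}]\label{intro:vol}
Let $G$ be a compact Lie group with semisimple Lie algebra. For $g\geq2$ and $n\geq0$, the invariants of $\Y$ defined by symplectic volumes satisfy \eqref{eq:main}, and the series converges absolutely.
\end{theorem}

No genericity is assumed for the conjugacy classes, so the moduli spaces of lifts may be singular. The restriction on the genus is needed; see Remark \ref{rem:genus}.

The two theorems rest on formulas for a single surface, Propositions \ref{prop:haar} and \ref{prop:vol}, which have a long history. For finite $G$ they go back to Frobenius and Mednykh, and Turaev \cite{turaev} counted lifts through an arbitrary extension with finite kernel. For trivial gerbes with connected $G$ they are Witten's formulas \cite{witten}. We use Witten's torsion argument, and the passage to the heat kernel limit at singular points was justified in that case by Sengupta \cite{sengupta}. Twists by outer automorphisms were studied by Runkel and Szegedy \cite{rs}, by Zerouali \cite{zerouali}, and by M\"uller, Szabo and Szegedy \cite{mss}, who predicted a volume formula of the shape proved here.

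\subsection{Finite structure groups}
For infinite $G$ the invariants above are defined in this paper. For finite $G$ they have to be compared with the existing ones. We do this by comparing virtual cycles along an arbitrary finite \'etale map of symplectic orbifolds (Theorem \ref{thm:etale}).

\begin{theorem}[see Theorem \ref{thm:finite}]\label{intro:finite}
For finite $G$, the left side of \eqref{eq:main} is the Gromov-Witten invariant of the symplectic orbifold $\Y$ in the sense of \cite{cr2}. The total descendant potentials satisfy
\begin{equation}\label{eq:potential}
\D_\Y(\mathbf t;\epsilon)=\prod_\bi\D_{\hY_\bi,c}\big(I_\bi\mathbf t;\ \epsilon|G|/d_\bi\big),
\end{equation}
where curve classes are recorded by their images in $\B$.
\end{theorem}

This is \cite[Conjecture 1.8]{tt}. Earlier work treats trivial gerbes \cite{ajt1}, banded gerbes over projective manifolds \cite{ajt2}, certain gerbes over orbifold lines \cite{johnson}, and gerbes over $BQ$ for a finite group $Q$ \cite{tt}. The closest result is that of Tang and Tseng \cite{tt2}, who proved \eqref{eq:main} for finite $G$, trivial band, and a projective base.

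\subsection{Outlook}
We do not treat noncompact groups, for which the spaces of lifts have infinite measure. For Lie groups we integrate only the Liouville form over the moduli spaces of lifts. It would be interesting to include their other tautological classes.

\subsection{Structure of the paper}
Sec.~\ref{sec:prelim} describes flat gerbes and states what we use about virtual cycles. Sec.~\ref{sec:surface} contains the formulas for a single surface, and Sec.~\ref{sec:ring} the ring isomorphism. In Sec.~\ref{sec:etale} we compare virtual cycles along \'etale maps. The Gromov-Witten theorems are deduced in Sec.~\ref{sec:GW}.

\section{Preliminary material}\label{sec:prelim}

We regard orbifolds as stacks and write $|\X|$ for the coarse space. A local system $\sE$ of complex vector spaces on $\X$ has a sheaf $|\sE|$ of invariant sections on $|\X|$, and $H^\bullet(\X,\sE)=H^\bullet(|\X|,|\sE|)$. All cohomology is sheaf cohomology.

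\subsection{Flat gerbes and their lifts}\label{subsec:gerbe}
A flat $G$-gerbe over $\B$ is given by a proper \'etale groupoid $\frakQ$ presenting $\B$, together with normalized locally constant maps $\varphi:\frakQ\to\Aut(G)$ and $\tau:\frakQ\times_{\frakQ_0}\frakQ\to G$. We require that
\[
(g_1,q_1)(g_2,q_2)=(g_1\varphi_{q_1}(g_2)\tau(q_1,q_2),q_1q_2)
\]
makes $\frakH=G\times\frakQ$ a groupoid. A \emph{flat lift} of a map $S\to\B$ is a lift to the stack presented by $\frakH$ when $G$ has the discrete topology. Flat lifts form a locally constant stack on $S$.

Along a loop $\gamma$ in $\B$ the gerbe is given by an extension of $\integers$ by $G$. We write $H_\gamma$ for the coset over $1\in\integers$. It is well defined up to conjugation by $G$. A point of $I\B$ is a loop with constant image, given by an arrow $q$, and then $H_q=G\times\{q\}$. Automorphisms of $G$ preserve Haar measure, so every coset has a measure of mass $v$ which is both left and right invariant.

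Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $n\geq1$ boundary circles. Its fundamental group
\[
\Pi=\Big\langle x_j,y_j,\gamma_i\ \Big|\ \prod_{j=1}^g[x_j,y_j]\,\gamma_1\cdots\gamma_n=1\Big\rangle
\]
is free on the generators other than $\gamma_n$. Since $\Sigma$ retracts to a wedge of circles, the pull-back of $\Y$ by a map $f:\Sigma\to\B$ is given by an extension
\begin{equation}\label{eq:ext}
1\longrightarrow G\longrightarrow H\longrightarrow\Pi\longrightarrow1 .
\end{equation}
The groupoid of flat lifts of $f$ is $[S_f/G]$. Here $G$ acts by conjugation on the space of splittings of \eqref{eq:ext},
\[
S_f=\prod_{j=1}^g(H_{x_j}\times H_{y_j})\times\prod_{i<n}H_{\gamma_i}.
\]
The product measure $d\sigma$ on $S_f$ is preserved by Nielsen moves, so it does not depend on the free basis. A closed surface is treated by removing a disc and requiring trivial holonomy around it.

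\subsection{$U(1)$-gerbes and the dual}\label{subsec:dual}
A flat $U(1)$-gerbe $b$ on an orbifold $\X$ is a locally constant $2$-cocycle on a presenting groupoid. Equivalently, it is a flat Hermitian line bundle on the space of arrows with an associative product. It attaches a line to each loop in $\X$, and on $I\X$ these lines form the inner local system $\sL_b$.

For $f:\Sigma\to\X$, a flat trivialization of $f^*b$ identifies the line of each boundary loop with $\com$. Two trivializations differ by a character of $\Pi$, which is trivial on $\gamma_1\cdots\gamma_n$. So the product
\[
\theta_f:\sL_{b,\gamma_1}\otimes\dots\otimes\sL_{b,\gamma_n}\longrightarrow\com
\]
of these identifications is canonical. This is the holonomy used in \cite{pry}.

The dual $\hY$ of a flat $G$-gerbe is presented by $\hG\rtimes\frakQ$. Fix a representation $V_\rho$, of dimension $d_\rho$, for each $\rho\in\hG$. If an arrow $q$ relates $\rho$ and $\rho'$, consider the maps $E$ from $G\times\{q\}$ to the unitary operators $V_{\rho'}\to V_\rho$ which satisfy
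\[
E(khk')=\rho(k)E(h)\rho'(k'),\qquad k,k'\in G.
\]
By Schur's lemma they form a $U(1)$-torsor. The functions $\ell$ on this torsor with $\ell(zE)=z\ell(E)$ form a line, and composition of operators gives a product on these lines. This is the gerbe $c$. The operators $E(k,q)=\rho(k)(T_q^{[\rho]})^{-1}$ of \cite[Sec.~7.1]{tt} identify it with the cocycle used there. We need two consequences.
\begin{enumerate}
\item The lifts of a loop $\gamma$ to $\hY$ are the fixed points $\rho\in\hG^\gamma$. The line $\sL_{c,(\gamma,\rho)}$ consists of the functions $\ell$ on the torsor of maps $E:H_\gamma\to U(V_\rho)$ as above. We call such an $E$ an \emph{extension} of $\rho$.
\item The lifts of $f:\Sigma\to\B$ to $\hY$ are the fixed points $\rho\in\hG^\Pi$. A flat trivialization of $c$ along such a lift is a unitary representation $\tilde\rho$ of $H$ which extends $\rho$. Hence
\begin{equation}\label{eq:theta}
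\theta_{f,\rho}(\ell_1,\dots,\ell_n)=\prod_i\ell_i(\tilde\rho|_{H_{\gamma_i}}).
\end{equation}
\end{enumerate}

\subsection{Existence of flat structures}
For a Lie group $G$, a smooth $G$-gerbe is given by smooth maps $\varphi$ and $\tau$. Its dual is defined as above, but $c$ is then only a smooth $U(1)$-gerbe.

\begin{proposition}\label{prop:flat}
Let $G$ be a compact Lie group and $\Y$ a smooth $G$-gerbe over $\B$.
\begin{enumerate}
\item If the center of $G$ is finite, then $\Y$ has a flat structure.
\item If all $\hY_\bi$ are compact, then $\Y$ has a flat structure if and only if $c$ has one.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\frakQ$ so that every component of every level of its nerve is contractible \cite{mp}. The inner automorphisms form an open subgroup of $\Aut(G)$, over which $G$ is a fiber bundle. So we may change the section of $\frakH\to\frakQ$ to make $\varphi$ locally constant. Then $\Ad_\tau$ is locally constant. Hence $\tau=\tau_0\exp\xi$, where $\tau_0$ is locally constant and $\xi$ takes values in the Lie algebra $\fz$ of the center. This proves (1).

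The band makes $\fz$ a local system, and $d\xi$ is a $2$-cocycle of closed $\fz$-valued $1$-forms. The sheaf of closed $1$-forms is acyclic on contractible manifolds, so groupoid cochains compute $H^2(\B,\Omega^1_{cl}\otimes\fz)$. If the class of $d\xi$ vanishes, then $d\xi$ is the coboundary of some $d\eta$. Multiplying the section by $\exp(-\eta)$ then makes $\tau$ locally constant.

With locally constant intertwiners we have $d\log c^\rho=d\rho(d\xi)$, where $d\rho$ is scalar on $\fz$. So if $c$ has a flat structure, the class $d\rho(p^*[d\xi])$ vanishes on $\hY$. Since $G$ has a faithful representation, there are $\rho_1,\dots,\rho_k$ whose differentials restrict to a basis of $\sqrt{-1}\,\fz^*$. They trivialize $\fz$ on the component of $\hY\times_\B\dots\times_\B\hY$ through $(\rho_1,\dots,\rho_k)$, which is a finite covering of $\B$. Thus $[d\xi]$ vanishes on a finite covering, and by transfer it vanishes on $\B$. The converse is Sec.~\ref{subsec:dual}.
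\end{proof}

\subsection{Virtual cycles}\label{subsec:virtual}
Let $\X$ be a compact symplectic orbifold with a compatible almost complex structure. Let $\Mbar_{g,n}(\X,\beta)$ be the compact moduli space of stable representable maps from connected balanced nodal orbicurves. Our conventions are those of \cite{jk} and \cite[Sec.~6]{tt}. The classes $\psi_i$ come from the coarse curve, and automorphisms are counted so that $\Mbar_{g,n}(BG)\to\Mbar_{g,n}$ has degree $|\Hom(\Pi,G)|/|G|$ for finite $G$.

We use the virtual cycle of Chen and Ruan \cite[Sec.~3]{cr2}, whose construction follows Fukaya and Ono \cite[Secs.~6 and 12--16]{fo}. We take that construction as given, in the following form.

\begin{itemize}
\item[(K1)] One chooses finitely many stable maps $u_a$ with small closed neighborhoods $W_a$ whose interiors cover the moduli space. At each $u_a$ one chooses stabilizing data, namely extra marked points and local transversals. One also chooses a finite-dimensional $\Aut(u_a)$-invariant space $E_a$ of $u_a^*T\X$-valued $(0,1)$-forms. These forms are supported away from nodes and marked points, and they span the cokernel of the linearized operator. They are carried to nearby maps by parallel transport. The chart $[V/\Aut(u)]$ at a stable map $u$ consists of all maps $u'$ near $u$ with
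\[
\bar\partial u'\in E_u:=\bigoplus_{a:\,u\in W_a}E_a .
\]
Coordinate changes are inclusions. Orientations come from deforming the linearized operator to a complex linear one.

\item[(K2)] The space $V$ is homeomorphic to the product of a ball and a polydisc, with one coordinate $s_j$ for each node. It carries a continuous family of maps, whose domain near the $j$-th node is $[\{xy=s_j\}/\mu_{r_j}]$. It is stratified by the vanishing of the $s_j$. A superscript $\circ$ will denote the locus of smooth domains.

\item[(K3)] One chooses a good coordinate system and a small multivalued perturbation of $\bar\partial$. The perturbed section is continuous, and it is smooth and transverse to zero on each stratum. The perturbations agree on overlaps, and near a smaller chart they take values in its obstruction space. The coarse zero set $Z$ is compact and lies locally in one chart. If $D$ is the virtual dimension, then $\dim Z^\circ\leq D$ and $\dim(Z\setminus Z^\circ)\leq D-2$. Therefore $H^D(Z)=H^D_{\rm cpt}(Z^\circ)$. The virtual integral is the integral over $Z^\circ$, in which the zero set of each of $l$ branches in a chart $[V/\Gamma]$ has weight $1/(l|\Gamma|)$. It does not depend on the choices.
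\end{itemize}

It does not matter whether one also asks for smoothness across the strata. A class of degree $D$ vanishes on a neighborhood of $Z\setminus Z^\circ$, so smoothing the perturbation inside that neighborhood does not change its integral. Also, any cohomology class $\kappa$ on the moduli space extends to a neighborhood in the union of the charts, and hence to $Z$.

For a flat $U(1)$-gerbe $b$ on $\X$ and classes $\alpha_i\in H^\bullet(I\X,\sL_b)$, the twisted invariant of \cite{pry} is the virtual integral of $\theta(ev_1^*\alpha_1\cup\dots\cup ev_n^*\alpha_n)\cup\kappa$.

\section{Group extensions and surfaces}\label{sec:surface}

In this section we fix $f:\Sigma\to\B$ and study the extension \eqref{eq:ext}.

\subsection{Fourier transform on a coset}
Let $a$ be a finite complex measure on $H_\gamma$ which is invariant under conjugation by $G$. We identify functions with measures by means of Haar measure. For $\rho\in\hG^\gamma$ define $\hat a_\rho\in\sL_{c,(\gamma,\rho)}$ by
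\begin{equation}\label{eq:fourier}
\hat a_\rho(E)=\frac1{d_\rho}\int_{H_\gamma}\tr E(h)\,da(h).
\end{equation}

\begin{lemma}\label{lem:fourier}
Choose an extension $E_\rho$ of each $\rho\in\hG^\gamma$ and put $\chi_\rho=\tr E_\rho$. The functions $\overline{\chi_\rho}$ form a basis of $\F_\gamma$, and $\int\chi_\rho\overline{\chi_\lambda}=v\,\delta_{\rho\lambda}$. Consequently \eqref{eq:fourier} is an isomorphism $\F_\gamma\to\bigoplus_{\rho\in\hG^\gamma}\sL_{c,(\gamma,\rho)}$.
\end{lemma}

\begin{proof}
Fix $h\in H_\gamma$. A finite sum of matrix coefficients has a unique expression
\[
a(kh)=\sum_\lambda\tr\big(M_\lambda\lambda(k)^{-1}\big),\qquad k\in G.
\]
It is invariant under conjugation if and only if $M_\lambda\lambda(hkh^{-1})=\lambda(k)M_\lambda$ for all $k$ and $\lambda$. By Schur's lemma this means that $M_\lambda=0$ if $\lambda\notin\hG^\gamma$, and that $M_\lambda$ is a multiple of $E_\lambda(h)^{-1}$ otherwise. This gives the basis. Since $E_\lambda(h)$ is unitary, the integrals follow from Schur orthogonality.
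\end{proof}

Let $W=\bigoplus_{\rho\in\hG}V_\rho$ be the algebraic direct sum, with projections $P_\rho$. Conjugation by $h\in H$ permutes $\hG$, so it is implemented by a unitary operator on $W$ which permutes the summands. Choose such an operator for one lift of each free generator of $\Pi$. Since $H\cong G\rtimes\Pi$, we obtain a representation $R$ of $H$ on $W$ extending that of $G$. If $\gamma$ fixes $\rho$, then $R$ restricts to an extension of $\rho$ on $H_\gamma$. We write $\chi_\rho$ for its trace and $\hat a_\rho(R)$ for the value of $\hat a_\rho$ on it.

\begin{lemma}\label{lem:operators}
For an invariant measure $a$ on $H_\gamma$, and for $x,y\in\Pi$,
\begin{align}
R(a):=\int_{H_\gamma}R(h)\,da(h)&=\sum_{\rho\in\hG^\gamma}\hat a_\rho(R)P_\rho,\label{eq:Ra}\\
K_{x,y}:=\int_{H_x\times H_y}R([X,Y])\,dX\,dY&=\sum_{\rho\in\hG^x\cap\hG^y}\Big(\frac v{d_\rho}\Big)^2P_\rho.\label{eq:handle}
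\end{align}
\end{lemma}

\begin{proof}
Each irreducible representation occurs once in $W$. So an operator which commutes with $G$ is scalar on each $V_\rho$, and the scalar is found by taking the trace of the diagonal block. That block of $R(h)$ is zero if $h$ moves $\rho$. This proves \eqref{eq:Ra}. It also gives
\[
\int_GR(kYk^{-1})\,dk=\sum_{\lambda\in\hG^y}\frac v{d_\lambda}\chi_\lambda(Y)P_\lambda,\qquad Y\in H_y.
\]
Write $X=X_0k$. Then $\int R(XYX^{-1})\,dX$ is the same sum with $P_\lambda$ replaced by $P_{x\lambda}=R(X_0)P_\lambda R(X_0)^{-1}$. The operator $\int\chi_\lambda(Y)R(Y)^{-1}dY$ commutes with $G$, and by Lemma \ref{lem:fourier} it equals $(v/d_\lambda)P_\lambda$. Therefore $K_{x,y}=\sum_{\lambda\in\hG^y}(v/d_\lambda)^2P_{x\lambda}P_\lambda$, which is \eqref{eq:handle}.
\end{proof}

\subsection{Haar measure on the space of lifts}
For $a_i\in\F_{\gamma_i}$ put
\[
\Haar_f(a_1,\dots,a_n):=\frac1v\int_{S_f}\prod_{i=1}^na_i(\sigma(\gamma_i))\,d\sigma .
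\]

\begin{proposition}\label{prop:haar}
For every compact group $G$,
\[
\Haar_f(a_1,\dots,a_n)=\sum_{\rho\in\hG^\Pi}\Big(\frac{d_\rho}v\Big)^{2-2g}\theta_{f,\rho}(\hat a_{1,\rho},\dots,\hat a_{n,\rho}).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:fourier} we may take $a_n=(d_\rho/v)\overline{\chi_\rho}$ with $\rho\in\hG^{\gamma_n}$. Then $\hat a_{n,\rho}(R)=1$, and the other Fourier components of $a_n$ vanish. By unitarity,
\[
a_n(\sigma(\gamma_n))=\frac{d_\rho}v\tr\Big(P_\rho\,R\Big(\prod_j[\sigma(x_j),\sigma(y_j)]\prod_{i<n}\sigma(\gamma_i)\Big)\Big).
\]
Integrating over the free generators gives
\[
\Haar_f(a_1,\dots,a_n)=\frac{d_\rho}{v^2}\tr\Big(P_\rho\prod_jK_{x_j,y_j}\prod_{i<n}R(a_i)\Big).
\]
By Lemma \ref{lem:operators} this is zero unless every generator fixes $\rho$. In that case it equals $(d_\rho/v)^{2-2g}\prod_i\hat a_{i,\rho}(R)$. Now apply \eqref{eq:theta} with $\tilde\rho=R|_{V_\rho}$.
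\end{proof}

\subsection{Symplectic volumes}\label{subsec:vol}
In this subsection $G$ is a compact Lie group with semisimple Lie algebra $\fg$. Minus the Killing form is an $\Aut(G)$-invariant inner product, and we use the associated Riemannian measures. We have
\begin{equation}\label{eq:zeta}
\sum_{\rho\in\hG}d_\rho^{-2}<\infty .
\end{equation}
Indeed, for the identity component $G^0$, Weyl's formula gives $d_\lambda\geq\prod_j(\lambda_j+1)$ in terms of the coordinates of the highest weight. Each irreducible representation of $G^0$ occurs in at most $[G:G^0]$ irreducible representations of $G$, and these have no smaller dimension. In particular there are finitely many $\rho$ of each dimension, so all $\hY_\bi$ are compact.

A $G$-conjugacy class $C\subset H_\gamma$ has two natural invariant measures. One comes from its embedding in $H_\gamma$, and the other from writing it as $G/G_h$. We give it their geometric mean, which is the Liouville measure familiar from \cite{amw}. Its mass is
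\[
\Vol(C)=\big|\det\nolimits_{\fg/\fg_h}(1-\Ad_h)\big|^{1/2}\,\frac{v}{\operatorname{vol}(G_h)},\qquad h\in C.
\]
We identify $C$ with this measure, so that $\hat C_\rho(E)=\Vol(C)\tr E(h)/d_\rho$.

Fix classes $C_i\subset H_{\gamma_i}$, and consider
\[
T=\prod_j(H_{x_j}\times H_{y_j})\times\prod_{i=1}^nC_i,\qquad w:T\to G,\quad w=\prod_j[X_j,Y_j]\,h_1\cdots h_n .
\]
The flat lifts with boundary holonomy in the $C_i$ form the groupoid $[w^{-1}(1)/G]$. Let $\mathcal N$ be its open part with finite stabilizers. A lift $\sigma$ defines an orthogonal local system $\fg_\sigma$ on $\Sigma$. The tangent space of $\mathcal N$ at $\sigma$ is
\[
P=\operatorname{im}\big(H^1(\Sigma,\partial\Sigma;\fg_\sigma)\to H^1(\Sigma;\fg_\sigma)\big).
\]
The cup product gives it the symplectic form $\omega$ of Atiyah-Bott and Goldman \cite{ab,goldman}. We put
\[
\Vol_f(C_1,\dots,C_n):=\int_{\mathcal N}e^\omega .
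\]
This is an orbifold integral, so it is divided by the order of the generic stabilizer on each component. For a closed surface we remove a disc and use the class $\{1\}$, which changes neither $\mathcal N$ nor $\omega$.

On the part of $w^{-1}(1)$ where $w$ is a submersion there is a Leray measure, the quotient of the measure of $T$ by that of $G$. The next lemma follows the argument of \cite[Sec.~4]{witten}.

\begin{lemma}\label{lem:torsion}
A point of $w^{-1}(1)$ is regular for $w$ if and only if its stabilizer is finite. The regular part of $w^{-1}(1)$ has Leray measure $v\cdot\Vol_f(C_1,\dots,C_n)$.
\end{lemma}

\begin{proof}
Linearizing the $G$-action and $w$ at $\sigma$ gives complexes of the form
\[
\fg\longrightarrow\fg^{2g}\oplus\bigoplus_iU_i\longrightarrow\fg .
\]
We use three of them. In $A$ the element $h_i$ varies in $C_i$, so $U_i=T_{h_i}C_i$. In $A_{\rm abs}$ it varies in $H_{\gamma_i}$. In $A_{\rm rel}$ it is replaced by $k_ih_ik_i^{-1}$, and $k_i$ varies in $G$. The last two are cellular cochain complexes for $\Sigma$ and $(\Sigma,\partial\Sigma)$ with coefficients in $\fg_\sigma$. The complex $A$ is the quotient of $A_{\rm rel}$ by $K=\bigoplus_i\fg_{h_i}=H^0(\partial\Sigma)$. It is also a subcomplex of $A_{\rm abs}$, with quotient $K'=H^1(\partial\Sigma)$. Both $K$ and $K'$ are placed in degree one. Thus
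\[
\operatorname{coker}dw=H^2(A)=H^2(\Sigma,\partial\Sigma)=H^0(\Sigma)^*,
\]
which proves the first claim.

At a regular point all three complexes have cohomology only in degree one, and $H^1(A)=P$. The exact sequences
\[
0\to K\to H^1(\Sigma,\partial\Sigma)\to P\to0,\qquad 0\to P\to H^1(\Sigma)\to K'\to0
\]
are exchanged by Lefschetz duality. This duality is an isometry $K'\cong K^*$, and on $P$ it is $\omega$.

The metrics on $A_{\rm rel}$ and $A_{\rm abs}$ induce volume elements on $H^1(\Sigma,\partial\Sigma)$ and $H^1(\Sigma)$, the Reidemeister torsions. Since $\fg_\sigma$ is orthogonal, these do not depend on the cell decomposition \cite{milnor}. Computing them with a triangulation and its dual decomposition shows that they are dual to each other. Dividing by the metric volumes of $K$ and $K'$, we obtain two volume elements on $P$ which are dual under $\omega$. Their geometric mean is therefore the Liouville volume element.

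These two volume elements are the torsions of $A$ for the two natural measures on the $C_i$. So the torsion of $A$ for the geometric mean measures is the Liouville volume element. By definition, this torsion is the Leray measure divided by the Haar measure along the $G$-orbits. Integration gives the second claim.
\end{proof}

\begin{proposition}\label{prop:vol}
If $g\geq2$, then for arbitrary classes $C_i$,
\[
\Vol_f(C_1,\dots,C_n)=\sum_{\rho\in\hG^\Pi}\Big(\frac{d_\rho}v\Big)^{2-2g}\theta_{f,\rho}(\hat C_{1,\rho},\dots,\hat C_{n,\rho}),
\]
and the series converges absolutely.
\end{proposition}

\begin{proof}
Since $|\hat C_{i,\rho}(E)|\leq\Vol(C_i)$, convergence follows from \eqref{eq:zeta}. We divide the rest of the proof into three steps.

\noindent\textbf{Step 1.} Let $k_t=v^{-1}\sum_\rho d_\rho e^{-t\lambda_\rho}\tr\rho$ be the heat kernel of $G$, where $\lambda_\rho\geq0$ is the Casimir eigenvalue. It is nonnegative, has integral one, and tends to the delta measure at $1$. We have $\int_TR(w)=\prod_jK_{x_j,y_j}\prod_iR(C_i)$. So Lemma \ref{lem:operators} gives
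\[
\frac1v\int_Tk_t(w)=\sum_{\rho\in\hG^\Pi}e^{-t\lambda_\rho}\Big(\frac{d_\rho}v\Big)^{2-2g}\prod_i\hat C_{i,\rho}(R).
\]
As $t\to0$ this tends to the series in the statement. By Lemma \ref{lem:torsion}, it remains to show that $\int_Tk_t(w)$ tends to the Leray measure $\Lambda$ of the regular part of $w^{-1}(1)$. The point is that no mass accumulates at singular points.

\noindent\textbf{Step 2.} Let $m_j:H_{x_j}\times H_{y_j}\to H_{[x_j,y_j]}$ be the commutator map. Push forward Haar measure by $m_j$ and translate the result to $G$. By \eqref{eq:handle}, its Fourier coefficient at $\rho$ has operator norm at most $(v/d_\rho)^2$. Its Plancherel sum is therefore at most
\[
\frac1v\sum_\rho d_\rho^2\Big(\frac v{d_\rho}\Big)^4<\infty .
\]
Thus the push-forward has a density $\nu_j\in L^2$.

The critical values of $m_1$ have measure zero by Sard's theorem. Since the push-forward is absolutely continuous, the critical points of $m_1$ form a closed set of measure zero. For an open neighborhood $N$ of this set, let $\nu_N$ be the density of the push-forward of the Haar measure on $N$. Then $0\leq\nu_N\leq\nu_1$. As $N$ shrinks to the critical set, $\nu_N$ decreases and its integral tends to zero. By dominated convergence, $\|\nu_N\|_2\to0$.

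\noindent\textbf{Step 3.} Let $T_N\subset T$ be defined by $(X_1,Y_1)\in N$. Since $g\geq2$, the push-forward of the measure on $T_N$ by $w$ is the convolution of $\nu_N*\nu_2$ with a fixed finite measure. By the Cauchy-Schwarz inequality its density is at most $M\|\nu_N\|_2$, with $M$ independent of $N$. Hence
\begin{equation}\label{eq:tail}
\int_{T_N}k_t(w)\leq M\|\nu_N\|_2\qquad\text{for all }t>0.
\end{equation}
Let $\eta:T\to[0,1]$ be continuous, with support in the set where $w$ is a submersion. Then $\int_T\eta\,k_t(w)$ tends to the Leray integral of $\eta$ over $w^{-1}(1)$. Taking the supremum over $\eta$ gives $\lim\int_Tk_t(w)\geq\Lambda$. On the other hand, $w$ is a submersion on the compact set $T\setminus T_N$, so we may take $\eta=1$ there. Then \eqref{eq:tail} gives $\lim\int_Tk_t(w)\leq\Lambda+M\|\nu_N\|_2$. Shrinking $N$ completes the proof.
\end{proof}

\begin{remark}\label{rem:genus}
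For the trivial $SU(2)$-gerbe on a closed surface of genus $0$ or $1$, the orbifold $\mathcal N$ is empty, while the series $\sum_{m\geq1}(m/v)^{2-2g}$ diverges. So the proposition does not extend to lower genus, where one must use Proposition \ref{prop:haar} instead.
\end{remark}

\section{Chen-Ruan cohomology of compact gerbes}\label{sec:ring}

Let $\B$ be almost complex, and let $G$ again be any compact group. The $2$-multi-sector $\B_{(2)}$ parametrizes pairs $(\gamma_1,\gamma_2)$ of elements of one isotropy group. It has maps $ev_1,ev_2,ev_{12}$ to $I\B$, given by $\gamma_1,\gamma_2,\gamma_1\gamma_2$, and it carries the obstruction bundle $Ob_\B$ of \cite{cr}. Convolution,
\[
(a_1*a_2)(h)=\int_{H_{\gamma_1}}a_1(k)\,a_2(k^{-1}h)\,dk,
\]
is a morphism $ev_1^*\F\otimes ev_2^*\F\to ev_{12}^*\F$. Combining it with the cup product, we define
\begin{equation}\label{eq:product}
\alpha_1\star\alpha_2=ev_{12*}\big((ev_1^*\alpha_1*ev_2^*\alpha_2)\cup e(Ob_\B)\big).
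\end{equation}

For finite $G$ this is the Chen-Ruan product. Indeed, $\F$ is then the direct image of the constant sheaf on $I\Y$. The map $\Y_{(2)}\to\B_{(2)}\times_{I\B}I\Y$ is a covering whose fiber over $(\gamma_1,\gamma_2,h)$ is the set of factorizations $h=k\cdot k^{-1}h$ with $k\in H_{\gamma_1}$. Finally, $Ob_\Y$ is the pull-back of $Ob_\B$, since the obstruction bundle depends only on the action of the two group elements on the tangent space \cite[Sec.~5.2]{tt}.

\begin{theorem}\label{thm:ring}
The transform \eqref{eq:fourier} induces an isomorphism $I$ of graded algebras from $H^\bullet_{\rm CR}(\Y)$ to $H_{\rm cpt}^{\bullet-2\,\mathrm{age}}(I\hY,\sL_c)$, equipped with the twisted product of \cite{ruan}.
\end{theorem}

\begin{proof}
The map $p:I\hY\to I\B$ is a covering with fiber $\hG^\gamma$, and it preserves ages. Formula \eqref{eq:fourier} involves no choices, so Lemma \ref{lem:fourier} gives an isomorphism of local systems $\F\cong p_!\sL_c$. Since $I\B$ is compact, this gives the isomorphism of graded vector spaces.

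Apply Lemma \ref{lem:operators} to a pair of pants, for which $\Pi$ is free on $\gamma_1$ and $\gamma_2$. We have $R(a_1*a_2)=R(a_1)R(a_2)$. So the Fourier component of $a_1*a_2$ at $\rho$ vanishes unless both $\gamma_1$ and $\gamma_2$ fix $\rho$. In that case it is the product of $\hat a_{1,\rho}$ and $\hat a_{2,\rho}$ in the inner local system. These $\rho$ form the open and closed suborbifold $\hY_{(2)}$ of $\B_{(2)}\times_{I\B}I\hY$, and $Ob_{\hY}$ is the pull-back of $Ob_\B$. Therefore $I$ turns \eqref{eq:product} into the formula which defines the twisted product.
\end{proof}

\section{Virtual cycles and \'etale maps}\label{sec:etale}

From now on $\B$ is symplectic, and $\beta\in H_2(|\B|,\integers)$.

\subsection{Surface functionals}
Fix $g$, $n$ and a local system $\sE$ on $I\B$. Consider maps $f:\Sigma\to\B$ whose boundary loops $\gamma_i$ are points of $I\B$. A \emph{surface functional} $\Phi$ assigns to each such $f$ a linear form $\Phi_f$ on $\bigotimes_i\sE_{\gamma_i}$. It is required to be invariant under isomorphisms and locally constant in families. For $n=0$, $\Phi_f$ is a number.

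A map from a smooth orbicurve gives such an $f$ by real blow-up of the marked points. So on the smooth locus $|U|^\circ$ of a chart $U$, the functional is a morphism of sheaves from $\mathcal S:=\bigotimes_iev_i^{-1}|\sE|$ to $\com$.

\begin{lemma}\label{lem:extend}
For any sheaf $\mathcal S$ on $|U|$, a morphism $\mathcal S\to\com$ defined on $|U|^\circ$ extends uniquely to $|U|$.
\end{lemma}

\begin{proof}
By (K2), every point has arbitrarily small neighborhoods which meet $|U|^\circ$ in a nonempty connected set. So $j_*\com=\com$ for the inclusion $j$ of $|U|^\circ$. The claim is now the adjunction between $j^{-1}$ and $j_*$.
\end{proof}

By uniqueness, the extensions of $\Phi$ agree under coordinate changes. For $\alpha_i\in H^\bullet(I\B,\sE)$ we may therefore define
\begin{equation}\label{eq:Phi}
\langle\alpha_1,\dots,\alpha_n;\kappa\rangle^\Phi_{g,\beta}:=\int_{[\Mbar_{g,n}(\B,\beta)]^{vir}}\Phi(ev_1^*\alpha_1\cup\dots\cup ev_n^*\alpha_n)\cup\kappa .
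\end{equation}
The integrand is defined in the same way on the cobordisms which relate different choices, so this number does not depend on the choices.

Call $\pi:\X\to\B$ \emph{finite \'etale} if, over small charts $[M/\Gamma]$ of $\B$, it is a finite disjoint union of maps $[M/\Gamma']\to[M/\Gamma]$ induced by homomorphisms $\Gamma'\to\Gamma$ of finite groups. Finite coverings and gerbes with finite structure group are examples. We give $\X$ the symplectic form and almost complex structure pulled back from $\B$. A flat $U(1)$-gerbe $b$ on $\X$ defines a surface functional on $\pi_*\sL_b$ by
\[
\Theta^{\X,b}_f:=\sum_{\tilde f}\frac1{|\Aut(\tilde f)|}\,\theta_{\tilde f}.
\]
The sum is over the isomorphism classes in the groupoid of lifts of $f$.

\begin{theorem}\label{thm:etale}
Let $\pi:\X\to\B$ be finite \'etale, and let $\alpha_i\in H^\bullet(I\X,\sL_b)=H^\bullet(I\B,\pi_*\sL_b)$. For all $g,n\geq0$, the $b$-twisted Gromov-Witten invariants of $\X$, summed over the curve classes above $\beta$, satisfy
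\[
\langle\alpha_1,\dots,\alpha_n;\kappa\rangle^{\X,b}_{g,\beta}=\langle\alpha_1,\dots,\alpha_n;\kappa\rangle^{\Theta^{\X,b}}_{g,\beta}.
\]
\end{theorem}

If $\pi$ is an infinite covering, then $\Theta^{\X,b}$ is still defined on $\pi_!\sL_b$, because a lift is determined by its first boundary loop. For such a noncompact $\X$, with $n\geq1$ and compactly supported $\alpha_i$, we take the right side as the definition of the left side.

\subsection{Lifts near a nodal map}
Let $u:C\to\B$ be a representable map from a balanced orbicurve. A \emph{lift} of $u$ consists of a representable map $\tilde u:\tilde C\to\X$ from a balanced orbicurve, a map $\tilde C\to C$ which is an isomorphism of coarse marked curves, and an isomorphism between the two composites to $\B$. Every representable map to $\X$ is a lift of a unique $u$. One obtains $C$ by dividing the isotropy groups of $\tilde C$ by their kernels in $\B$. Stability and the classes $\psi_i$ are the same for $u$ and $\tilde u$.

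Over a punctured disc around a marked point, a lift with monodromy $h$ extends uniquely to a representable map from a disc whose orbifold point has the order of $h$. So we may delete small discs around the marked points. In particular, for smooth $C$ the lifts of $u$ are the lifts of the associated map $f:\Sigma\to\B$.

At nodes the map between moduli spaces is ramified. The next lemma is a topological form of the local structure known for twisted covers \cite{acv} and banded gerbes \cite{ajt2}. For a tuple $m=(m_j)$ of positive integers, let $V_m\to V$ be obtained by replacing each coordinate $s_j$ in (K2) by a root $z_j$, with $z_j^{m_j}=s_j$.

\begin{lemma}\label{lem:nodes}
A stable map $u$ has finitely many lifts $\tilde u$ up to isomorphism. After shrinking $V$, the lifts of the members of $[V/\Aut(u)]$ form the orbifold
\[
\coprod_{\tilde u}[V_{m}/\Aut(\tilde u)],
\]
where $m=m(\tilde u)$ is such that the $j$-th node of $\tilde u$ has order $m_jr_j$. Each $V_m$ carries a continuous family of maps to $\X$ with central member $\tilde u$.
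\end{lemma}

\begin{proof}
Cut the family of domains into a core and necks. The core is the product of $V$ with a compact surface with boundary. The $j$-th neck is $[\{xy=s_j\}/\mu_{r_j}]$, with $|x|$ and $|y|$ bounded by a small constant. By continuity we may assume that it maps to a chart $[M/\Gamma]$ as in the definition of a finite \'etale map. Its monodromy in $\Gamma$ has order $r_j$, since $u$ is representable.

A lift of any member of the family has a monodromy $h_j$ around the $j$-th neck, lying in one of the groups $\Gamma'$. The order of $h_j$ is $m_jr_j$ for some $m_j$. Call $m$ the \emph{type} of the lift. There are finitely many types. If the $j$-th node is not smoothed, then representability forces the node above it to have order $m_jr_j$.

Over $V_m$ form the family $\mathcal U_m$ with the same core and with necks
\[
[\{\tilde x\tilde y=z_j\}/\mu_{m_jr_j}],\qquad x=\tilde x^{m_j},\quad y=\tilde y^{m_j}.
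\]
Let $\mathcal G_m$ be the finite groupoid of lifts of type $m$ of the map $\mathcal U_m\to\B$. We claim that restriction to any fiber is an equivalence from $\mathcal G_m$ to the groupoid of lifts of type $m$ on that fiber.

Lifts form a locally constant stack, so we can check this on the pieces and glue. For the core and its boundary circles, the inclusion of a fiber is a homotopy equivalence, because $V_m$ is contractible. The total space of a neck is the quotient of a contractible space by $\mu_{m_jr_j}$. The same is true of a nodal fiber of the neck, which settles that case. A smooth fiber of the neck is an annulus, and its inclusion induces the surjection $\integers\to\mu_{m_jr_j}$ on fundamental groups. So restriction to it is fully faithful, and the image consists of the lifts with $h_j^{m_jr_j}=1$. This proves the claim.

The domain of a lift of type $m$ of a member $t\in V$ is isomorphic, over the domain of $t$, to a fiber of $\mathcal U_m$ above $t$. The isomorphisms between such fibers over the domain of $t$ are given exactly by the action of $\prod_j\mu_{m_j}$,
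\[
(\tilde x,\tilde y,z_j)\mapsto(\zeta\tilde x,\tilde y,\zeta z_j).
\]
Hence the lifts of the members of $V$ form $\coprod_m[(V_m\times\mathcal G_m)/\prod_j\mu_{m_j}]$. Divide by $\Aut(u)$ and decompose according to the central fiber. This gives the statement.
\end{proof}

\subsection{Proof of Theorem \ref{thm:etale}}
We divide the proof into three steps.

\noindent\textbf{Step 1.} We show that the choices in (K1) can be pulled back from $\B$. Away from nodes and marked points, $\tilde u^*T\X=u^*T\B$. So the stabilizing data and the space $E_a$ at $u_a$ pull back to each lift $\tilde u_a$, and they are invariant under $\Aut(\tilde u_a)$.

The solutions of the linearized equation modulo $E_a$ are the same for $u_a$ and $\tilde u_a$. By removal of singularities, both are the solutions on the punctured curve which are bounded near the punctures and have matching limits at the nodes. The indices also agree, by the Riemann-Roch formula, since $\pi$ preserves the first Chern class and the ages. Therefore $E_a$ spans the cokernel for $\tilde u_a$. The same identification of solutions holds along the deformation to a complex linear operator, and at the end it is complex linear. So the orientations agree.

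By Lemma \ref{lem:nodes}, the preimage of a small $W_a$ is a disjoint union of small neighborhoods of the $\tilde u_a$. We use these neighborhoods for $\X$. For each $a$ with $u\in W_a$, a lift $\tilde u$ lies in exactly one of them. So $E_{\tilde u}$ is the pull-back of $E_u$.

The equation $\bar\partial u'\in E_u$ is then the same for a map and for its lifts. At nodes and marked points this again uses removal of singularities, the maps being pseudoholomorphic there. Thus the members of $V_{m(\tilde u)}$ lie in the chart at $\tilde u$. Conversely, a sequence of solutions converging to $\tilde u$ eventually projects into $V$. So it lies in the families of Lemma \ref{lem:nodes}, with parameter tending to $0$. By uniqueness of limits it eventually lies in the family of $\tilde u$. Hence the charts for $\X$ are the orbifolds $[V_m/\Aut(\tilde u)]$.

\noindent\textbf{Step 2.} Choose a good coordinate system and a perturbation for $\B$ inside these charts. The preimages of its charts form a good coordinate system for $\X$. The map $V_m\to V$ is finite, and it is an unramified covering on each stratum. So the pulled-back perturbation satisfies (K3), and its zero set $Z_\X$ is the preimage of $Z$. The map $\pi:Z_\X\to Z$ is proper with finite fibers, so $H^\bullet(Z_\X,\com)=H^\bullet(Z,\pi_*\com)$.

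Over smooth domains the groupoid of lifts is finite and locally constant. There we define a morphism $\Tr:\pi_*\com\to\com$ by summing over lifts $\tilde f$ with weights $1/|\Aut(\tilde f)|$. It extends to all charts by Lemma \ref{lem:extend}. We claim that
\begin{equation}\label{eq:push}
\int_{Z_\X}\xi=\int_Z\Tr\xi,\qquad \xi\in H^D(Z_\X,\com).
\end{equation}
By (K3), $\xi$ comes from $H^D_{\rm cpt}(Z^\circ,\pi_*\com)$. Since $\dim Z^\circ\leq D$, the Mayer-Vietoris sequence writes it as a sum of classes supported over small open sets $[V'/\Gamma]$ of smooth domains. The lifts of the members of $V'$ form $\coprod_{\tilde f}V'\times B\Aut(\tilde f)$. So the zero set of a branch in $V'$ occurs in $Z_\X$ once for each $\tilde f$, with weight $1/(l|\Gamma|\,|\Aut(\tilde f)|)$. This proves \eqref{eq:push}.

\noindent\textbf{Step 3.} Take $\xi=\theta(ev_1^*\alpha_1\cup\dots\cup ev_n^*\alpha_n)\cup\pi^*\kappa$. By naturality of the cup product, $\Tr\xi$ is the integrand of \eqref{eq:Phi} for the composite morphism
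\[
\bigotimes_iev_i^{-1}|\pi_*\sL_b|\longrightarrow\pi_*\Big(\bigotimes_iev_i^{-1}|\sL_b|\Big)\overset{\theta}{\longrightarrow}\pi_*\com\overset{\Tr}{\longrightarrow}\com .
\]
Over smooth domains this composite is $\Theta^{\X,b}$. By the uniqueness in Lemma \ref{lem:extend}, it is $\Theta^{\X,b}$ everywhere. \qed

\section{Gromov-Witten theory of compact gerbes}\label{sec:GW}

\subsection{The duality theorems}
The numbers $\Haar_f$ and $\Vol_f$ depend only on the extension \eqref{eq:ext} and the data on the boundary circles. So $\Haar$ is a surface functional on $\F$ for $n\geq1$. In the setting of Sec.~\ref{subsec:vol}, $\Vol$ is a surface functional on $\sC$ for $g\geq2$.

\begin{definition}\label{def:GW}
The \emph{Gromov-Witten invariants} of a flat $G$-gerbe $\Y$ are the numbers \eqref{eq:Phi} for $\Phi=\Haar$. The invariants \emph{defined by symplectic volumes} are the numbers \eqref{eq:Phi} for $\Phi=\Vol$.
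\end{definition}

In both cases, let $I_\bi$ denote the transform \eqref{eq:fourier} restricted to the representations in $\hY_\bi$. We use the same symbol for the induced map on cohomology.

\begin{theorem}\label{thm:GW}
For every compact group $G$, Eq.~\eqref{eq:main} holds for all $g\geq0$, $n\geq1$ and $\alpha_i\in H^\bullet_{\rm CR}(\Y)$.
\end{theorem}

\begin{proof}
The lifts of $f$ to $\hY$ are the points of $\hG^\Pi$, and they have no automorphisms. So Proposition \ref{prop:haar} is the identity of surface functionals
\begin{equation}\label{eq:functionals}
\Haar=\sum_\bi\Big(\frac{d_\bi}v\Big)^{2-2g}\,\Theta^{\hY_\bi,c}\circ I_\bi^{\otimes n}.
\end{equation}
By Theorem \ref{thm:ring}, the classes $\alpha_i$ come from the summands of $\F$ belonging to finitely many $\bi$. Insert \eqref{eq:functionals} in \eqref{eq:Phi}, and apply Theorem \ref{thm:etale} to each compact $\hY_\bi$.
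\end{proof}

\begin{theorem}\label{thm:GWvol}
Let $G$ be a compact Lie group with semisimple Lie algebra. For $g\geq2$, $n\geq0$ and $\alpha_i\in H^\bullet(I\B,\sC)$,
\[
\langle\alpha_1,\dots,\alpha_n;\kappa\rangle^{\Vol}_{g,\beta}
=\sum_\bi\Big(\frac{d_\bi}{v}\Big)^{2-2g}
\langle I_\bi\alpha_1,\dots,I_\bi\alpha_n;\kappa\rangle^{\hY_\bi,c}_{g,\beta},
\]
and the series converges absolutely.
\end{theorem}

\begin{proof}
Proposition \ref{prop:vol} gives \eqref{eq:functionals} with $\Vol$ on the left. The sum converges absolutely on each element of a stalk of $\mathcal S$ over a smooth domain. We must exchange this sum with the virtual integral.

Represent $ev_1^*\alpha_1\cup\dots\cup ev_n^*\alpha_n\cup\kappa\in H^\bullet(Z,\mathcal S)$ by a \v Cech cocycle on a finite open cover of $Z$. Shrink the cover so that each entry of the cocycle extends over the closure of its domain. By compactness, the entries are then locally restrictions of finitely many sections $e_1,\dots,e_N$ of $\mathcal S$, each defined on a connected open subset of a chart.

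For any surface functional $\Phi$, the function $\Phi(e_k)$ is constant, and it can be evaluated at a smooth domain. The number \eqref{eq:Phi} is linear in $\Phi$ and vanishes when all $\Phi(e_k)$ vanish. So it is a linear combination of the $\Phi(e_k)$, with coefficients independent of $\Phi$. This justifies the exchange and proves absolute convergence. Theorem \ref{thm:etale} identifies the terms.
\end{proof}

\begin{example}
Let $\B'\to\B$ be a connected double covering. Let $\Y$ be the pull-back of the gerbe $B(SU(3)\rtimes\integers_2)\to B\integers_2$ by the classifying map of this covering, where $\integers_2$ acts by complex conjugation. The dual has one copy of $\B$ for each self-conjugate representation, and these have dimensions $m^3$ for $m\geq1$. It has one copy of $\B'$ for each pair of distinct conjugate representations. The gerbe $c$ is trivial, since $H^2(\integers_2,U(1))=0$. Put $\zeta_{SU(3)}(s)=\sum_\rho d_\rho^{-s}$. For $g\geq2$, the invariants without marked points satisfy
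\[
N^\Y_{g,\beta}=v^{2g-2}\Big(\zeta(6g-6)\,N^\B_{g,\beta}+\frac{\zeta_{SU(3)}(2g-2)-\zeta(6g-6)}2\,N^{\B'}_{g,\beta}\Big).
\]
\end{example}

\subsection{Finite gerbes}

\begin{theorem}\label{thm:finite}
Let $G$ be finite. The Gromov-Witten invariants of Definition \ref{def:GW} are those of the symplectic orbifold $\Y$. The latter satisfy \eqref{eq:main} for all $g,n\geq0$, and \eqref{eq:potential} holds.
\end{theorem}

\begin{proof}
The map $\Y\to\B$ is finite \'etale. The orbit-stabilizer formula for $[S_f/G]$ gives $\Haar=\Theta^{\Y,1}$. So the first claim is Theorem \ref{thm:etale}, and \eqref{eq:main} for $n\geq1$ is Theorem \ref{thm:GW}.

For $n=0$, remove a disc from the closed surface. Apply Proposition \ref{prop:haar} to the characteristic function of $1\in G$, whose Fourier components are all equal to $1$. The result is
\[
\Theta^{\Y,1}=\sum_\bi\Big(\frac{d_\bi}{|G|}\Big)^{2-2g}\Theta^{\hY_\bi,c}
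\]
on closed surfaces, and Theorem \ref{thm:etale} applies again.

Finally, take $\kappa=\prod_i\psi_i^{k_i}$. Eq.~\eqref{eq:main} expresses the genus $g$ potential $F^g_\Y(\mathbf t)$ as $\sum_\bi(|G|/d_\bi)^{2g-2}F^g_{\hY_\bi,c}(I_\bi\mathbf t)$. Since $\D=\exp\sum_g\epsilon^{2g-2}F^g$, this gives \eqref{eq:potential}.
\end{proof}

Compact groups also give the duality for a finite gerbe $\Y$ which itself carries a flat $U(1)$-gerbe $b$, the situation studied in \cite{stt}. The unit circles of the line bundle $b$ form a central extension of $\frakH$. This is a flat $G_b$-gerbe $\Y_b$ over $\B$, where $G_b$ is a central extension of $G$ by $U(1)$. Give $G_b$ total mass $|G|$.

\begin{corollary}
For $n\geq1$, the $b$-twisted Gromov-Witten invariants of $\Y$ are given by the right side of \eqref{eq:main} for $\Y_b$. The sum runs over the components of the dual on which $U(1)$ acts with weight one.
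\end{corollary}

\begin{proof}
The functions with $a(zh)=z^{-1}a(h)$ for $z\in U(1)$ form a summand of the local system $\F$ of $\Y_b$, and this summand is $\pi_*\sL_b$. The Fourier transforms of these functions are supported on the representations of weight one. The splittings for $\Y_b$ above a given splitting for $\Y$ form a torsor under $\Hom(\Pi,U(1))$ of mass one. On it the integrand of $\Haar_f$ is constant, with value $\theta_{\tilde f}(a_1,\dots,a_n)$. So $\Haar$ restricts to $\Theta^{\Y,b}$. Now apply Theorems \ref{thm:etale} and \ref{thm:GW}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acv} D. Abramovich, A. Corti, A. Vistoli, {\em Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem{amw} A. Alekseev, E. Meinrenken, C. Woodward, {\em Duistermaat-Heckman measures and moduli spaces of flat bundles over surfaces}, Geom. Funct. Anal. \textbf{12} (2002), 1--31.

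\bibitem{ajt1} E. Andreini, Y. Jiang, H.-H. Tseng, {\em Gromov-Witten theory of product stacks}, arXiv:0905.2258.

\bibitem{ajt2} E. Andreini, Y. Jiang, H.-H. Tseng, {\em Gromov-Witten theory of banded gerbes over schemes}, arXiv:1101.5996.

\bibitem{ab} M. Atiyah, R. Bott, {\em The Yang-Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{cr2} W. Chen, Y. Ruan, {\em Orbifold Gromov-Witten theory}, Contemp. Math. \textbf{310} (2002), 25--85.

\bibitem{cr} W. Chen, Y. Ruan, {\em A new cohomology theory of orbifold}, Comm. Math. Phys. \textbf{248} (2004), 1--31.

\bibitem{fo} K. Fukaya, K. Ono, {\em Arnold conjecture and Gromov-Witten invariant}, Topology \textbf{38} (1999), 933--1048.

\bibitem{goldman} W. Goldman, {\em The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem{hhpsa} S. Hellerman, A. Henriques, T. Pantev, E. Sharpe, M. Ando, {\em Cluster decomposition, $T$-duality, and gerby CFTs}, Adv. Theor. Math. Phys. \textbf{11} (2007), 751--818.

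\bibitem{jk} T. Jarvis, T. Kimura, {\em Orbifold quantum cohomology of the classifying space of a finite group}, Contemp. Math. \textbf{310} (2002), 123--134.

\bibitem{johnson} P. Johnson, {\em Equivariant Gromov-Witten theory of one dimensional stacks}, arXiv:0903.1068.

\bibitem{milnor} J. Milnor, {\em Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966), 358--426.

\bibitem{mp} I. Moerdijk, D. Pronk, {\em Simplicial cohomology of orbifolds}, Indag. Math. (N.S.) \textbf{10} (1999), 269--293.

\bibitem{mss} L. M\"uller, R. Szabo, L. Szegedy, {\em Symmetry defects and orbifolds of two-dimensional Yang-Mills theory}, arXiv:1907.04734.

\bibitem{pry} J. Pan, Y. Ruan, X. Yin, {\em Gerbes and twisted orbifold quantum cohomology}, Sci. China Ser. A \textbf{51} (2008), 995--1016.

\bibitem{ruan} Y. Ruan, {\em Discrete torsion and twisted orbifold cohomology}, J. Symplectic Geom. \textbf{2} (2003), 1--24.

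\bibitem{rs} I. Runkel, L. Szegedy, {\em Area-dependent quantum field theory with defects}, arXiv:1807.08196.

\bibitem{sengupta} A. Sengupta, {\em The volume measure for flat connections as limit of the Yang-Mills measure}, J. Geom. Phys. \textbf{47} (2003), 398--426.

\bibitem{stt} I. Shapiro, X. Tang, H.-H. Tseng, {\em On the relative dual of an $S^1$-gerbe over an orbifold}, Adv. Math. \textbf{270} (2015), 1--20.

\bibitem{tt} X. Tang, H.-H. Tseng, {\em Duality theorems for \'etale gerbes on orbifolds}, Adv. Math. \textbf{250} (2014), 496--569, arXiv:1004.1376.

\bibitem{tt2} X. Tang, H.-H. Tseng, {\em A quantum Leray-Hirsch theorem for banded gerbes}, J. Differential Geom. \textbf{119} (2021), 459--511.

\bibitem{turaev} V. Turaev, {\em Sections of fiber bundles over surfaces}, arXiv:0904.2692.

\bibitem{witten} E. Witten, {\em On quantum gauge theories in two dimensions}, Comm. Math. Phys. \textbf{141} (1991), 153--209.

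\bibitem{zerouali} A. Zerouali, {\em Twisted moduli spaces and Duistermaat-Heckman measures}, J. Geom. Phys. \textbf{161} (2021).

\end{thebibliography}
\end{document}
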